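\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\II}{\mathcal I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\av}[1]{\langle #1\rangle_\rho}

\title{A short proof of global well-posedness for the two-dimensional full compressible Navier--Stokes system with far-field vacuum}
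\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fan, Song and Wang proved that the full compressible Navier--Stokes system in the plane, with constant coefficients and vacuum at infinity, has a unique global strong solution when the initial energy is small. We give a short proof under the same hypotheses, with the same dependence of the threshold on the data. The density bound comes from a single first-order energy inequality, valid for all times, whose nonlinear terms are controlled by the maximum of the velocity. The decay theorem of Fan, Song and Wang follows too, with faster rates.
\end{abstract}

\noindent\textbf{Keywords:} full compressible Navier--Stokes system, far-field vacuum, small energy, global strong solutions, decay.

\section{Introduction}

A viscous, heat-conducting ideal gas filling the plane obeys
\begin{equation}\label{eq:ns}
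\left\{\begin{aligned}
&\rho_t+\Div(\rho u)=0,\\
&(\rho u)_t+\Div(\rho u\otimes u)=\Div\TT,\\
&c_v[(\rho\theta)_t+\Div(\rho\theta u)]-\kappa\Delta\theta=\TT:\nabla u.
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho\ge0$, the velocity $u$ and the temperature $\theta\ge0$. With the gas constant equal to one, the pressure and the stress are
\[
P=\rho\theta,\qquad \TT=\mathbb S(\nabla u)-P\,\mathbb I,\qquad
\mathbb S(\xi)=\mu(\xi+\xi^{\mathsf T})+\lambda(\operatorname{tr}\xi)\,\mathbb I .
\]
The coefficients are constants with $\mu,c_v,\kappa>0$ and $\mu+\lambda\ge0$. We prescribe
\begin{equation}\label{eq:ic}
(\rho,\rho u,\rho\theta)|_{t=0}=(\rho_0,\rho_0u_0,\rho_0\theta_0),\qquad
\lim_{|x|\to\infty}\rho(x,t)=0 .
\end{equation}

In three dimensions, global solutions near a constant state without vacuum go back to Matsumura and Nishida \cite{MN}, and local strong solutions with vacuum to Cho and Kim \cite{CK}. Global solutions with vacuum and small energy were found by Huang, Li and Xin \cite{HLX} for isentropic flows, and by Huang and Li \cite{HL} for the full system with a positive far-field state. Wen and Zhu \cite{WZ} and Li \cite{Li} allowed vacuum at infinity under other smallness conditions.

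In the plane, a function with square integrable gradient need not lie in any $L^p$, even after a constant is subtracted. This makes far-field vacuum harder. Li and Xin \cite{LX} solved the barotropic problem for small energy by exploiting the time decay of the pressure. Scaling-invariant conditions for that problem are given in \cite{LS,WW,XZ}. For \eqref{eq:ns}, Wang \cite{Wang} constructed local strong solutions, and Fan, Song and Wang \cite{FSW} showed that they are global if the energy is small. The large-data theorem of Lei and Song \cite{LeiSong} needs a bulk viscosity growing with $\rho$ and a conductivity growing with $\theta$, so it does not cover \eqref{eq:ns}.

Our purpose is to replace the proof in \cite{FSW}, the only one we know, by a much simpler one. Integrals and norms $\|\cdot\|_p$ are over $\R^2$, and repeated indices are summed. Fix $a>1$, $q>2$, $\eta_0>0$, and put
\[
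\bar x=(e+|x|^2)^{1/2}\log^{1+\eta_0}(e+|x|^2),\qquad \alpha=\min\{a/2,1\}.
\]

\begin{definition}
A \emph{strong solution} on $[0,T]$ is a triple $(\rho\ge0,u,\theta\ge0)$ that satisfies \eqref{eq:ns} almost everywhere and has the regularity
\begin{equation}\label{eq:class}
\left\{\begin{aligned}
&\rho\in C([0,T];L^1\cap H^1\cap W^{1,q}),\qquad
\bar x^a\rho\in L^\infty(0,T;L^1\cap H^1\cap W^{1,q}),\\
&\nabla u\in L^\infty(0,T;H^1)\cap L^2(0,T;W^{1,q}),\\
&\nabla\theta,\ \sqrt t\,\nabla^2\theta\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1),\\
&\sqrt\rho u,\ \sqrt\rho\theta,\ \sqrt\rho u_t,\ \sqrt{t\rho}\,\theta_t,\ \bar x^{\alpha/2}\nabla u\in L^\infty(0,T;L^2),\\
&\nabla u_t,\ \sqrt\rho\theta_t,\ \sqrt t\,\nabla\theta_t\in L^2(0,T;L^2).
\end{aligned}\right.
\end{equation}
It is \emph{global} if this holds for every $T<\infty$.
\end{definition}

The mass is finite and $\nabla\log\bar x$ is bounded. So for any $U\in\R^2$ the class does not change if $\bar x$ is evaluated at $x-tU$ and $\sqrt\rho u$ is replaced by $\sqrt\rho(u-U)$. In \cite{FSW} it is written in that way, with $U=u_\infty$ defined below.

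We call $(\rho_0\ge0,u_0,\theta_0\ge0)$ \emph{admissible} if $m_0=\int\rho_0>0$ and, for some $g\in L^2$,
\begin{gather}
\bar x^a\rho_0\in L^1\cap H^1\cap W^{1,q},\qquad
\sqrt{\rho_0}u_0,\ \sqrt{\rho_0}\theta_0,\ \nabla\theta_0\in L^2,\qquad \nabla u_0\in H^1,\label{eq:data}\\
-\mu\Delta u_0-(\mu+\lambda)\nabla\Div u_0+\nabla(\rho_0\theta_0)=\sqrt{\rho_0}\,g.\label{eq:comp}
\end{gather}
For such data $u_\infty=\lim_{|x|\to\infty}u_0(x)$ exists, by Lemmas~\ref{lem:local} and~\ref{lem:sol}. Set
\[
E_0=\int\Bigl(\tfrac12\rho_0|u_0-u_\infty|^2+c_v\rho_0\theta_0\Bigr),\qquad
u_*=\frac1{m_0}\int\rho_0u_0 .
\]

\begin{theorem}[{\cite[Theorem 1.1]{FSW}}]\label{thm:main}
Let $\bar\rho,M>0$, and let the data be admissible with
\begin{equation}\label{eq:M}
\rho_0\le\bar\rho,\qquad \|\bar x^a\rho_0\|_1+\|\nabla u_0\|_2+\|\sqrt{\rho_0}\theta_0\|_2\le M.
\end{equation}
There is $\eps_0=\eps_0(m_0,\bar\rho,M,\mu,\lambda,c_v,\kappa)\in(0,1]$ such that, if $E_0\le\eps_0$, then \eqref{eq:ns}--\eqref{eq:ic} has a unique global strong solution, and $0\le\rho\le\frac32\bar\rho$. For every $t\ge0$,
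\begin{equation}\label{eq:limit}
\lim_{|x|\to\infty}u(x,t)=u_*+\frac1{m_0}\int(\nabla\Delta^{-1}\rho\cdot\nabla)u,\qquad
u(\cdot,t)-\lim_{|x|\to\infty}u(x,t)\in L^{16}.
\end{equation}
\end{theorem}

\begin{remark}
Apart from classical inequalities, the proof quotes one result: Wang's local existence theorem (Lemma~\ref{lem:local}), which is also the starting point of \cite{FSW}. It uses no blowup criterion and quotes no estimate of \cite{FSW}.
\end{remark}

The energy relative to the mean velocity, and the corresponding temperature, are
\[
E_*=\int\Bigl(\tfrac12\rho_0|u_0-u_*|^2+c_v\rho_0\theta_0\Bigr)=E_0-\tfrac12m_0|u_*-u_\infty|^2,\qquad
\theta_*=\frac{E_*}{c_vm_0}.
\]

\begin{theorem}\label{thm:decay}
For $t\ge1$ the solution of Theorem~\ref{thm:main} satisfies
\begin{gather*}
\|\nabla u\|_2+\|P\|_2\le Ct^{-1/2},\qquad \|\nabla u\|_3+\|P\|_3\le Ct^{-2/3},\qquad \|\nabla\theta\|_2\le Ct^{-1},\\
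\|\sqrt\rho(u-u_*)\|_2\le Ct^{-5/12},\qquad \|\sqrt\rho(\theta-\theta_*)\|_2\le Ct^{-5/6},
\end{gather*}
with $C=C(m_0,\bar\rho,M,\mu,\lambda,c_v,\kappa)$. In particular $\int\rho|u|^2\to m_0|u_*|^2$ and $\int\rho\theta\to m_0\theta_*$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.2]{FSW}. The first two rates already occur in \cite[Section 3]{FSW}, where the best rate for $\|\nabla\theta\|_2$ is $t^{-3/4}\log^{1/2}(e+t)$.
\end{remark}

Write $\dot f=f_t+u\cdot\nabla f$, $\nabla^\perp=(-\partial_2,\partial_1)$, $\nu=2\mu+\lambda$, and
\[
F=\nu\Div u-P,\qquad \omega=\curl u=\partial_1u^2-\partial_2u^1,\qquad G=(F,\omega),\qquad Q=\TT:\nabla u.
\]
The momentum and temperature equations become
\begin{align}
\rho\dot u&=\Div\TT=\nabla F+\mu\nabla^\perp\omega,\label{eq:mom}\\
c_v\rho\dot\theta&=\kappa\Delta\theta+Q,\qquad Q=\Div(\TT u)-\rho u\cdot\dot u.\label{eq:heat}
\end{align}

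Here is how the two proofs differ. In both, the main task is to bound $\rho$. The argument of \cite{FSW} has two stages. On an initial time layer, the heating $Q$ is controlled through $A_2$-weighted estimates for $\nabla u$. After that layer, $\rho$ is bounded through $\int\|F\|_\infty\dd t$. This requires small and decaying bounds for the second-order quantities $\nabla\dot u$ and $\sqrt\rho\dot\theta$. They are obtained from a hierarchy of time-weighted estimates, two logarithmic inequalities, and an elliptic correction of the temperature that must itself be differentiated in time. Three observations remove all of these.

First, $\rho\dot u$ has mean zero, so $G\in L^{3/2}$. The Biot--Savart law then bounds $\|u-u_*\|_\infty$ by powers of the first-order dissipation $D$, uniformly in time. With $Q$ in the divergence form \eqref{eq:heat}, the nonlinear terms need only the Cauchy--Schwarz inequality.

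Second, we split $P=\theta_*\rho+\rho(\theta-\theta_*)$. The first part solves the continuity equation, so its decay is obtained without $\dot\theta$. The second part is controlled by a Poincar\'e inequality. The result is one first-order functional $Y$ with
\[
Y'+cD\le CY^2,\qquad Y^2\le C\eps D\qquad\text{when }E_*\le\eps .
\]
Thus $Y\le C\eps/t$ although $Y(0)$ is not small, and no initial layer is needed.

Third, the commutator in the Lagrangian formula for $\rho$ is at most $C(D^{7/12}+D^{2/3})$. Both exponents exceed $1/2$, which makes its integral over all times small. So the bootstrap closes at first order. Second-order estimates are needed only afterwards, for continuation and decay, and they need not be small.

Many ingredients are borrowed. The cancellation $\int\rho\dot u=0$ is due to Wang \cite{Wang}, who used it for weighted estimates and, in a blowup criterion, to control the maximum of $u$; see also \cite{FLW}. First-order estimates conditional on a Serrin norm of $u$ appear in \cite{HLW}. The damping of the pressure is from \cite{LX}, and the passage from interpolation to decay is Nash's \cite{Nash}. The commutator formula is that of Lions \cite{Lions2} and Desjardins \cite{Des}; it is used on the initial layer in \cite{FSW}, and is estimated pointwise in \cite{FLL}. The H\"older step in Lemma~\ref{lem:spread} follows \cite{LX,FSW}, and the frame of zero momentum is also used in \cite{LeiSong}. Section~\ref{sec:high} uses the multipliers of Hoff \cite{Hoff} and Huang--Li \cite{HL}, and the logarithmic Gronwall argument of \cite{HLX}.

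Section~\ref{sec:pre} contains the tools. Section~\ref{sec:low} bounds the density, Section~\ref{sec:high} bounds the norms needed for continuation, and Section~\ref{sec:proof} proves the theorems. Uniqueness is shown in the appendix.

\section{Preliminaries}\label{sec:pre}

\begin{lemma}[{\cite[Theorem 1.1 and Proposition 3.1]{Wang}}]\label{lem:local}
For admissible data, \eqref{eq:ns}--\eqref{eq:ic} has a strong solution on an interval $[0,T_0]$. The time $T_0>0$ depends only on the coefficients, on $a,q,\eta_0,m_0$, on the radius of a ball centered at the origin that contains half of the mass, and on upper bounds for $\|g\|_2$ and the norms in \eqref{eq:data}.
\end{lemma}

The statement in \cite{Wang} also normalizes $u$ and $\theta$ to vanish at infinity. In general this is possible only up to additive constants (consider a constant $u_0$ with $\theta_0=0$). As in \cite[Remark 1.1]{FSW}, we neither impose nor use this normalization. Dropping it enlarges the class, which is why we prove uniqueness in Proposition~\ref{prop:unique} instead of quoting it.

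We use the Gagliardo--Nirenberg and Morrey inequalities
\[
\|f\|_p^p\le C\|f\|_2^2\|\nabla f\|_2^{p-2}\quad(2\le p<\infty),\qquad
|f(x)-f(y)|\le C\|\nabla f\|_3|x-y|^{1/3}.
\]
Since the Riesz transforms are bounded on $L^p$ for $1<p<\infty$, the definition of $G$ and \eqref{eq:mom} give
\begin{equation}\label{eq:cz}
\|\nabla^{j+1}u\|_p\le C(\|\nabla^jG\|_p+\|\nabla^jP\|_p)\quad(j=0,1),\qquad
\|\nabla G\|_p\le C\|\rho\dot u\|_p,
\end{equation}
and $\|\nabla F\|_2\le\|\rho\dot u\|_2$ by orthogonality. We also need the Beale--Kato--Majda inequality in the form \cite[Lemma 2.7]{LX}: if $\nabla u\in L^2\cap W^{1,q}$, then
\begin{equation}\label{eq:bkm}
\|\nabla u\|_\infty\le C(\|\Div u\|_\infty+\|\omega\|_\infty)\log(e+\|\nabla^2u\|_q)+C\|\nabla u\|_2+C.
\end{equation}

Let $k(x)=x/(2\pi|x|^2)$ be the kernel of $\nabla\Delta^{-1}$, let $k^\perp=(-k_2,k_1)$, and put
\[
\II(f)=\sup_x\int\frac{|f(y)|}{|x-y|}\dd y,\qquad \av f=\frac1{m_0}\int\rho f.
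\]

\begin{lemma}\label{lem:pot}
\textup{(i)} If $V,\Div V,\nabla f\in L^2$ and $f\Div V\in L^1$, then $\int f\Div V=-\int V\cdot\nabla f$.

\textup{(ii)} $\II(f)\le C\|f\|_{3/2}^{1/2}\|f\|_3^{1/2}\le C\|f\|_1^{1/4}\|f\|_3^{3/4}$.

\textup{(iii)} If $\nabla v\in L^{3/2}\cap L^3$, then $v$ has a limit $v_\infty$ at infinity, and $v-v_\infty=k_j*\partial_jv\in L^{16}$. If $v$ is a vector field, then also $v-v_\infty=k*\Div v+k^\perp*\curl v$.
\end{lemma}

\begin{proof}
(i) For bounded $f$, insert a cutoff $\chi(x/r)$. The $L^2$ norm of its gradient does not depend on $r$, so the error is at most $C\|f\|_\infty\|V\|_{L^2(|x|>r)}\to0$. For general $f$, truncate its values and use dominated convergence.

(ii) Splitting at $|x-y|=r$ gives $\II(f)\le Cr^{1/3}\|f\|_3+Cr^{-1/3}\|f\|_{3/2}$. Optimize in $r$, and use $\|f\|_{3/2}^2\le\|f\|_1\|f\|_3$.

(iii) Since $k\in L^{3/2}+L^3$, the convolutions are continuous and vanish at infinity. Each of the two expressions differs from $v$ by a harmonic function with gradient in $L^2$, that is, by a constant. Convolution with $k$ maps $L^{16/9}$ to $L^{16}$ by the Hardy--Littlewood--Sobolev inequality.
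\end{proof}

The next lemma measures the loss caused by the spreading of the mass.

\begin{lemma}\label{lem:spread}
Suppose that, for some $A>0$ and $\tau\ge1$,
\begin{equation}\label{eq:spread}
0\le\rho\le A,\qquad \int\rho=m_0,\qquad \int(1+|x|)\rho\le A\tau.
\end{equation}
Then, for $2\le p<\infty$ and with $C=C(A,m_0,p)$,
\begin{gather}
\|\rho^{1/p}(f-\av f)\|_p+\|(1+|x|)^{-3/p}(f-\av f)\|_p\le C\tau^{1/12}\|\nabla f\|_2,\label{eq:poin}\\
\|k*(\rho h)\|_{3/2}\le C\tau^{1/3}\|\sqrt\rho h\|_2\qquad\text{if }\int\rho h=0.\label{eq:cancel}
\end{gather}
\end{lemma}

\begin{proof}
Subtract a constant so that $f$ has mean zero on the unit disc. Then $\int(1+|x|)^{-3}|f|^p\le C\|\nabla f\|_2^p$ for all $2\le p<\infty$, by \cite[Theorem B.1]{Lions1} and Poincar\'e's inequality on the disc. Hence
\[
\int\rho|f|^p\le\Bigl(\int\rho^{4/3}(1+|x|)\Bigr)^{3/4}\Bigl(\int\frac{|f|^{4p}}{(1+|x|)^3}\Bigr)^{1/4}\le C\tau^{3/4}\|\nabla f\|_2^p.
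\]
So $\|\rho^{1/p}f\|_p\le C\tau^{1/12}\|\nabla f\|_2$ for $p\ge9$, and then for all $p\ge1$ because the mass is finite. The case $p=1$ bounds $\av f$, and \eqref{eq:poin} follows.

The function $k(\cdot-y)-k$ has two singularities of order one and decays like $|x|^{-2}$. It therefore lies in $L^{3/2}$, and by scaling and rotation its norm is $C|y|^{1/3}$. If $\int\rho h=0$, Minkowski's inequality gives
\[
\|k*(\rho h)\|_{3/2}=\Bigl\|\int(k(\cdot-y)-k)(\rho h)(y)\dd y\Bigr\|_{3/2}
\le C\int|y|^{1/3}\rho|h|\le C\tau^{1/3}\|\sqrt\rho h\|_2.\qedhere
\]
\end{proof}

From now on $w=|\nabla u|+P$, so that $|\TT|\le Cw$.

\begin{lemma}\label{lem:sol}
A strong solution with admissible data conserves mass, momentum and total energy. It satisfies $u\in L^\infty(0,T;L^\infty)$, $\theta\in L^2(0,T;L^\infty)$, $u(0)=u_0$, and \eqref{eq:limit} for every $t\in[0,T]$. At almost every time at which \eqref{eq:spread} holds,
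\begin{gather}
\|G\|_{3/2}\le C\tau^{1/3}\|\sqrt\rho\dot u\|_2,\label{eq:G32}\\
\|\nabla\theta\|_{3/2}\le C\tau^{1/3}\|\sqrt\rho\dot\theta\|_2+C\|u\|_\infty\bigl(\tau^{1/3}\|\sqrt\rho\dot u\|_2+\|P\|_{3/2}\bigr),\label{eq:th32}\\
\|u-\av u\|_\infty\le C\II(G)+C\II(P),\qquad \|\theta-\av\theta\|_\infty\le C\II(\nabla\theta),\label{eq:osc}
\end{gather}
where $C$ depends only on $A$, $m_0$ and the coefficients.
\end{lemma}

\begin{proof}
Mass is conserved because $\rho u\in L^\infty(0,T;L^1)$. So \eqref{eq:spread} holds on $[0,T]$ with $\tau=1$ and some $A$ depending on the solution. By H\"older's inequality,
\[
\|wf\|_2\le\|(1+|x|)^{-1/8}f\|_{24}\|(1+|x|)^{1/4}\nabla u\|_2^{1/2}\|\nabla u\|_{12/5}^{1/2}+\|\sqrt\rho f\|_4\|\sqrt\rho\theta\|_4 .
\]
Since $\alpha>1/2$, \eqref{eq:class} and \eqref{eq:poin} give a constant $C'$, depending on the solution, with
\begin{equation}\label{eq:qual}
\|wf\|_2\le C'(\|\sqrt\rho f\|_2+\|\nabla f\|_2).
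\end{equation}
We use \eqref{eq:qual} only to know that integrals converge, and for uniqueness. With $f=u$ it shows that $\sqrt\rho\dot u\in L^\infty(0,T;L^2)$.

By \eqref{eq:mom} and Lemma~\ref{lem:pot}(i) with $f=1$, we have $\int\rho\dot u=0$, so momentum is conserved. Moreover
\begin{equation}\label{eq:rep}
F=k_j*(\rho\dot u^j),\qquad \mu\omega=k^\perp_j*(\rho\dot u^j),
\end{equation}
because in each case the difference is harmonic and lies in $L^2+L^{3/2}$. Now \eqref{eq:cancel} gives \eqref{eq:G32}. As $P\in L^\infty(0,T;L^1\cap L^2)$, \eqref{eq:cz} bounds $\nabla u(t)$ in $L^{3/2}\cap L^3$ for almost every $t$. The bound holds for every $t$, since $u\in H^1(0,T;H^1_{\rm loc})$ by \eqref{eq:poin} with $f=u_t$. Lemma~\ref{lem:pot}(ii)--(iii) gives the first inequality in \eqref{eq:osc}, the boundedness of $u$, its limit at infinity, and the $L^{16}$ assertion. To get the formula in \eqref{eq:limit}, integrate $u-\lim u=k_j*\partial_ju$ against $\rho$ and use that $k$ is odd. Fubini's theorem applies because $\II(\nabla u)<\infty$.

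Next put $h=c_v\dot\theta+u\cdot\dot u$. By \eqref{eq:heat}, $\rho h=\Div(\kappa\nabla\theta+\TT u)$. So $\int\rho h=0$, which is conservation of energy. As in \eqref{eq:rep},
\[
\kappa\nabla\theta=k*(\rho h)-\nabla\Delta^{-1}\Div(\TT u).
\]
Then \eqref{eq:th32} follows from \eqref{eq:cancel}, \eqref{eq:cz} and \eqref{eq:G32}. Lemma~\ref{lem:pot} gives the second inequality in \eqref{eq:osc} and $\theta\in L^2(0,T;L^\infty)$.

Finally, let $t\to0$ in \eqref{eq:mom} along a sequence on which $\sqrt\rho\dot u$ converges weakly in $L^2$. Comparing with \eqref{eq:comp}, we find that $v=u(0)-u_0$ satisfies $\Div\mathbb S(\nabla v)=\sqrt{\rho_0}\tilde g$ with $\tilde g\in L^2$. Also $\rho_0v=0$. Test with $v$ and use
\begin{equation}\label{eq:korn}
\int\mathbb S(\nabla v):\nabla v=\mu\|\nabla v\|_2^2+(\mu+\lambda)\|\Div v\|_2^2\ge\mu\|\nabla v\|_2^2 .
\end{equation}
It follows that $v$ is constant, hence zero.
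\end{proof}

\begin{remark}\label{rem:just}
The computations below are valid for strong solutions. Let $X(y,t)$ be the flow of $u$. Since $u$ is bounded and $\nabla u\in L^2(0,T;L^\infty)$, the maps $X(\cdot,t)$ are uniformly bi-Lipschitz. Changing variables gives $\ddt\int f=\int(\dot f+f\Div u)$ whenever both integrands are integrable in space and time. By \eqref{eq:class} and Lemma~\ref{lem:sol}, the functions $P_t$, $G_t$, $\dot\TT$, $\nabla\dot u$, $\sqrt\rho\dot\theta$ and $\sqrt t\,\nabla\dot\theta$ lie in $L^2(0,T;L^2)$. Integrations by parts in space are covered by Lemma~\ref{lem:pot}(i) and \eqref{eq:qual}.
\end{remark}

\section{A priori estimates: lower-order estimates}\label{sec:low}

The change of frame
\begin{equation}\label{eq:frame}
(\rho,u,\theta)(x,t)\longmapsto(\rho,u-u_*,\theta)(x+tu_*,t)
\end{equation}
preserves \eqref{eq:ns} and \eqref{eq:class}--\eqref{eq:M}. In Sections~\ref{sec:low} and~\ref{sec:high} we work in this frame, with a strong solution on $[0,T]$ whose data are admissible and satisfy \eqref{eq:M}. We assume $E_*\le\eps$ for some $\eps\in(0,1]$. By Lemma~\ref{lem:sol},
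\begin{equation}\label{eq:cons}
\int\rho u=\int\rho\dot u=0,\qquad \int\Bigl(\tfrac12\rho|u|^2+c_v\rho\theta\Bigr)=c_vm_0\theta_*\le\eps.
\end{equation}
The positive constants $c$ and $C$ depend only on $m_0,\bar\rho,M,\mu,\lambda,c_v,\kappa$. In particular they do not depend on $\eps$ or $T$. Put
\[
\tau=1+t,\qquad \vt=\theta-\theta_*,\qquad \Pi=\theta_*\rho,\qquad\text{so that}\quad P=\Pi+\rho\vt.
\]
With $N=\kappa^{-1}+\kappa\bar\rho/(\nu c_v)^2$, define
\begin{align*}
Y&=\frac1{2\nu}\|F\|_2^2+\frac\mu2\|\omega\|_2^2+\frac{Nc_v}2\|\sqrt\rho\vt\|_2^2+\|\Pi\|_2^2,\\
D&=\|\sqrt\rho\dot u\|_2^2+\|\nabla\theta\|_2^2+\|\Pi\|_3^3+Y^2.
\end{align*}
The function $Y$ is absolutely continuous on $[0,T]$. By \eqref{eq:M} and $\theta_*\le1/(c_vm_0)$, we can fix $K=K(m_0,\bar\rho,M,\mu,\lambda,c_v,\kappa)>0$ with $Y(0)\le K$.

\begin{proposition}\label{prop:boot}
There is $\eps_0=\eps_0(m_0,\bar\rho,M,\mu,\lambda,c_v,\kappa)\in(0,1]$ such that, if $\eps\le\eps_0$ and
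\begin{equation}\label{eq:boot}
\rho\le2\bar\rho,\qquad \tau Y\le3K\qquad\text{on }[0,T],
\end{equation}
then $\rho\le\frac32\bar\rho$ and $\tau Y\le2K$ on $[0,T]$.
\end{proposition}

Assume \eqref{eq:boot} for the rest of the section. Since $\ddt\int|x|\rho\le\int\rho|u|\le\sqrt{2m_0}$, condition \eqref{eq:spread} holds with $\tau=1+t$ and $A=C$. By \eqref{eq:cz} and the definitions,
\begin{equation}\label{eq:basic}
\|w\|_2^2\le CY,\qquad \|\nabla G\|_2^2\le CD,\qquad Y\le D^{1/2}.
\end{equation}
We begin with inequalities at a fixed time.

\begin{lemma}\label{lem:static}
For almost every $t\in[0,T]$,
\begin{gather}
\|G\|_3^3+\int\rho|\vt|^3\le CY^{1/2}D^{3/4}\le CD,\qquad \|w\|_3^3\le CD,\label{eq:cubic}\\
\|u\|_\infty\le C(D^{1/4}+D^{1/3}),\label{eq:uinf}\\
Y^2\le C\eps D.\label{eq:nash}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:cons} and \eqref{eq:poin},
\begin{equation}\label{eq:mean}
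|\av\vt|=\frac{\|\sqrt\rho u\|_2^2}{2c_vm_0}\le C\tau^{1/6}Y.
\end{equation}
A second use of \eqref{eq:poin} gives
\begin{equation}\label{eq:vtp}
\|\rho^{1/p}\vt\|_p\le C\tau^{1/6}D^{1/2}\qquad(p=2,4,6).
\end{equation}
Since $\tau Y\le3K$,
\[
\int\rho|\vt|^3\le\|\sqrt\rho\vt\|_2^{3/2}\|\rho^{1/6}\vt\|_6^{3/2}\le CY^{3/4}\tau^{1/4}D^{3/4}\le CY^{1/2}D^{3/4}.
\]
The Gagliardo--Nirenberg inequality gives $\|G\|_3^3\le CYD^{1/2}\le CY^{1/2}D^{3/4}$. With $P=\Pi+\rho\vt$ and \eqref{eq:cz}, this proves \eqref{eq:cubic}.

By Lemma~\ref{lem:pot}(ii) and \eqref{eq:G32},
\[
\II(P)^4\le C\|P\|_1\|P\|_3^3\le CD,\qquad
\II(G)^2\le C\tau^{1/3}D^{1/2}(YD^{1/2})^{1/3}\le CD^{2/3}.
\]
As $\av u=0$, \eqref{eq:osc} gives \eqref{eq:uinf}.

By \eqref{eq:cons}, $\int\rho|\vt|+\|\Pi\|_1\le C\eps$. The Cauchy--Schwarz inequality and \eqref{eq:cubic} give
\[
\|\sqrt\rho\vt\|_2^4+\|\Pi\|_2^4\le\int\rho|\vt|\int\rho|\vt|^3+\|\Pi\|_1\|\Pi\|_3^3\le C\eps D.
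\]
In particular $\|P\|_2^2\le C(\eps D)^{1/2}$. Testing \eqref{eq:mom} with $u$ gives $\mu\|\nabla u\|_2^2\le\int P\Div u-\int\rho u\cdot\dot u$. Hence
\[
\|\nabla u\|_2^2\le C\|P\|_2^2+C\|\sqrt\rho u\|_2\|\sqrt\rho\dot u\|_2\le C(\eps D)^{1/2}.
\]
These bounds cover every term of $Y$, and \eqref{eq:nash} follows.
\end{proof}

The following energy estimate is the only one inside the bootstrap.

\begin{lemma}\label{lem:energy}
If $\eps_0$ is small enough, then for $0<t\le T$,
\begin{equation}\label{eq:Ydecay}
c\int_t^TD\dd s\le Y(t)\le\min\{K,\,C\eps/t\}.
\end{equation}
\end{lemma}

\begin{proof}
Test \eqref{eq:mom} with $u_t=\dot u-u\cdot\nabla u$. We have $\nu\Div u_t=F_t+P_t$ and, by \eqref{eq:heat},
\[
c_vP_t=\Div(\kappa\nabla\theta+\TT u-c_vPu)-\rho u\cdot\dot u.
\]
Therefore
\begin{equation}\label{eq:e1}
\begin{aligned}
\ddt\Bigl(\frac{\|F\|_2^2}{2\nu}+\frac\mu2\|\omega\|_2^2\Bigr)+\|\sqrt\rho\dot u\|_2^2
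={}&\frac\kappa{\nu c_v}\int\nabla F\cdot\nabla\theta+\int\rho\dot u\cdot(u\cdot\nabla u)\\
&+\frac1{\nu c_v}\int\bigl[\nabla F\cdot(\TT u-c_vPu)+F\rho u\cdot\dot u\bigr].
\end{aligned}
\end{equation}
Testing \eqref{eq:heat} with $\vt$ gives
\begin{equation}\label{eq:e2}
\frac{c_v}2\ddt\|\sqrt\rho\vt\|_2^2+\kappa\|\nabla\theta\|_2^2=\int Q\vt=-\int\bigl(\TT u\cdot\nabla\theta+\rho\vt\,u\cdot\dot u\bigr).
\end{equation}
The continuity equation gives $\ddt\int\Pi^p=-(p-1)\int\Pi^p\Div u$, where $\nu\Div u=\Pi+F+\rho\vt$. By Young's inequality,
\begin{equation}\label{eq:e3}
\ddt\|\Pi\|_p^p+\frac1{2\nu}\|\Pi\|_{p+1}^{p+1}\le C\|F+\rho\vt\|_{p+1}^{p+1}\qquad(p=2,3).
\end{equation}

Since $\|\nabla F\|_2\le\sqrt{2\bar\rho}\|\sqrt\rho\dot u\|_2$, the first term on the right of \eqref{eq:e1} is at most $\frac12\|\sqrt\rho\dot u\|_2^2+(N\kappa-1)\|\nabla\theta\|_2^2$. Every other term on the right of \eqref{eq:e1} and \eqref{eq:e2} contains one factor $u$, and by \eqref{eq:basic} its absolute value is at most $C\|u\|_\infty Y^{1/2}D^{1/2}$. By \eqref{eq:uinf} and \eqref{eq:cubic}, these terms and the right side of \eqref{eq:e3} for $p=2$ are bounded by
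\begin{equation}\label{eq:err}
CY^{1/2}(D^{3/4}+D^{5/6})\le\eta D+C_\eta(Y^2+Y^3)\le\eta D+C_\eta Y^2
\end{equation}
for every $\eta>0$. Add \eqref{eq:e1}, $N$ times \eqref{eq:e2}, and \eqref{eq:e3} with $p=2$. Add $Y^2$ to both sides and fix $\eta$ small. With \eqref{eq:nash} we obtain
\[
Y'+2cD\le CY^2\le C\eps D.
\]
If $C\eps_0\le c$, then $Y'+cD\le0$. This gives the first inequality in \eqref{eq:Ydecay} and $Y\le K$. Using \eqref{eq:nash} again, $Y'\le-Y^2/(C\eps)$, and so $Y\le C\eps/t$.
\end{proof}

\begin{lemma}\label{lem:density}
With $\eps_0$ as in Lemma~\ref{lem:energy}, for all $y\in\R^2$ and $t\in[0,T]$,
\begin{equation}\label{eq:rho}
\rho(X(y,t),t)\le\rho_0(y)\exp(C\eps^{1/8}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi=k_j*(\rho u^j)$. By Lemma~\ref{lem:pot}(ii), \eqref{eq:cons} and \eqref{eq:poin},
\[
\|\psi\|_\infty\le C\|\rho u\|_1^{1/4}\|\rho u\|_3^{3/4}\le C\eps^{1/8}(\tau^{1/12}Y^{1/2})^{3/4}\le C\eps^{1/8}.
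\]
From $(\rho u)_t=\rho\dot u-\Div(\rho u\otimes u)$ and \eqref{eq:rep} we get $\dot\psi=F+\Gamma$, where
\[
\Gamma(x)=\int\partial_ik_j(x-y)\,\bigl(u^i(x)-u^i(y)\bigr)\,(\rho u^j)(y)\dd y.
\]
The Dirac part of $\partial_ik_j$ cancels in this difference. Morrey's inequality, \eqref{eq:cubic} and \eqref{eq:uinf} give
\[
|\Gamma(x)|\le C\|\nabla u\|_3\|u\|_\infty\int\frac{\rho(y)}{|x-y|^{5/3}}\dd y\le C(D^{7/12}+D^{2/3}).
\]
Let $\gamma\in\{7/12,2/3\}$. Cover $[0,T]$ by $[0,\eps]$ and the intervals $[2^j\eps,2^{j+1}\eps]$, $j\ge0$. On each of them use H\"older's inequality and \eqref{eq:Ydecay}. Since $\gamma>1/2$,
\[
\int_0^TD^\gamma\dd t\le C\eps^{1-\gamma}+C\sum_{j\ge0}(2^j\eps)^{1-\gamma}2^{-j\gamma}\le C\eps^{1-\gamma}.
\]
Thus $\int_0^T\|\Gamma\|_\infty\dd t\le C\eps^{1/3}$. Because $P\ge0$, we have $\nu\Div u\ge F=\dot\psi-\Gamma$. Inserting this in
\[
\rho(X(y,t),t)=\rho_0(y)\exp\Bigl(-\int_0^t\Div u(X(y,s),s)\dd s\Bigr)
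\]
proves \eqref{eq:rho} for almost every $y$, and then for every $y$ by continuity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:boot}]
Lemmas~\ref{lem:energy} and~\ref{lem:density} give $\tau Y\le K+C\eps$ and $\rho\le\bar\rho\exp(C\eps^{1/8})$. Decrease $\eps_0$ so that $C\eps_0\le K$ and $C\eps_0^{1/8}\le\log\frac32$.
\end{proof}

\section{Higher-order estimates}\label{sec:high}

We keep the assumptions of Proposition~\ref{prop:boot}. No further smallness is needed. Since Lemma~\ref{lem:local} covers a neighborhood of $t=0$, estimates for positive times suffice. Put
\[
Z=D+\tau^{-2},\qquad S=\tau Z^2+\|\Pi\|_4^4,\qquad R^2=\|\nabla\dot u\|_2^2+\|\sqrt\rho\dot\theta\|_2^2+S.
\]

\begin{lemma}\label{lem:second}
For almost every $t\in(0,T]$ and every $t_0\in(0,T)$,
\begin{equation}\label{eq:Ddecay}
D(t)\le\frac C{t(1+t)},\qquad \|\vt(t)\|_\infty\le C\tau^{1/2}R,\qquad \int_{t_0}^TR^2\dd t\le C(t_0).
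\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: bounds at a fixed time.} We repeatedly use
\[
Z^{-1}\le\tau^2,\qquad \|w\|_2^2\le CY\le C/\tau,\qquad Z/\tau\le\tau Z^2\le S\le R^2.
\]
The Gagliardo--Nirenberg inequality, \eqref{eq:vtp} and \eqref{eq:cz} give
\begin{equation}\label{eq:quartic}
\|G\|_4^4+\|\rho\vt\|_4^4\le C(YD+\tau^{2/3}D^2)\le C\tau Z^2,\qquad \|w\|_4^4\le CS.
\end{equation}
So $\|\nabla^2\theta\|_2\le CR$ by \eqref{eq:heat}, and therefore $\|\nabla\theta\|_3\le CZ^{1/3}R^{1/3}$. Lemma~\ref{lem:static} gives
\[
\|u\|_\infty\le C(\tau Z)^{1/2},\qquad \|P\|_{3/2}\le\|P\|_1^{1/2}\|P\|_3^{1/2}\le CZ^{1/6}\le C\tau^{2/3}Z^{1/2}.
\]
Hence $\|\nabla\theta\|_{3/2}\le C\tau^{2/3}R$ by \eqref{eq:th32}, and $|\av\vt|\le C\|u\|_\infty^2\le C\tau Z$ by \eqref{eq:mean}. Now \eqref{eq:osc} and Lemma~\ref{lem:pot}(ii) yield
\begin{equation}\label{eq:vtinf}
\tau^{-1}\|\vt\|_\infty^2\le C(Z/\tau)^{1/3}R^{4/3}+C\tau Z^2\le CS^{1/3}R^{4/3}.
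\end{equation}
This contains the second bound in \eqref{eq:Ddecay}.

\emph{Step 2: two energy inequalities.} Write $(\nabla u)_{ij}=\partial_ju^i$ and $\cof\xi=(\operatorname{tr}\xi)\mathbb I-\xi^{\mathsf T}$. The material derivative of $\nabla u$ is $\nabla\dot u-(\nabla u)^2$, and $\dot P=\rho\dot\theta-P\Div u$. Thus
\begin{equation}\label{eq:Tdot}
\dot\TT=\mathbb S(\nabla\dot u)-\rho\dot\theta\,\mathbb I+O(w^2),\qquad
|\dot Q+Q\Div u|\le Cw\bigl(|\nabla\dot u|+\rho|\dot\theta|+w^2\bigr).
\end{equation}
In Lagrangian variables, \eqref{eq:mom} reads
\begin{equation}\label{eq:lag}
\rho_0\,(\dot u\circ X)=\Div\Sigma,\qquad \Sigma=(\TT\circ X)\cof\nabla X.
\end{equation}
Here $\Sigma_t=[(\dot\TT+\TT\cof\nabla u)\circ X]\cof\nabla X$ lies in $L^2(0,T;L^2)$. Mollify \eqref{eq:lag} in time, differentiate in time, test with the mollification of $\dot u\circ X$, and pass to the limit. This gives
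\[
\frac12\ddt\|\sqrt\rho\dot u\|_2^2=-\int(\dot\TT+\TT\cof\nabla u):\nabla\dot u.
\]
By \eqref{eq:korn}, \eqref{eq:Tdot} and \eqref{eq:quartic},
\begin{equation}\label{eq:h1}
\ddt\|\sqrt\rho\dot u\|_2^2+\mu\|\nabla\dot u\|_2^2\le C_1\|\sqrt\rho\dot\theta\|_2^2+CS.
\end{equation}
Next test \eqref{eq:heat} with $\dot\theta$, and write $\int Q\dot\theta=\ddt\int Q\vt-\int\vt(\dot Q+Q\Div u)$. Using \eqref{eq:Tdot}, $\|\nabla\theta\|_4^2\le CZ^{1/2}R$ and \eqref{eq:vtinf}, we get
\begin{equation}\label{eq:h2}
\begin{aligned}
\ddt\Bigl(\frac\kappa2\|\nabla\theta\|_2^2-\int Q\vt\Bigr)+c_v\|\sqrt\rho\dot\theta\|_2^2
&\le C\int|\nabla u||\nabla\theta|^2+C\|\vt\|_\infty\|w\|_2R\\
&\le C\tau^{-1/2}(Z^{1/2}+\|\vt\|_\infty)R\le CS^{1/6}R^{5/3}.
\end{aligned}
\end{equation}

\emph{Step 3: Gronwall's inequality.} For a constant $L$ to be chosen, set
\[
\Psi=\|\sqrt\rho\dot u\|_2^2+\frac{C_1+1}{c_v}\Bigl(\frac\kappa2\|\nabla\theta\|_2^2-\int Q\vt\Bigr),\qquad
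\Phi=\Psi+L\bigl(\|\Pi\|_3^3+\tau^{-2}\bigr).
\]
By \eqref{eq:h1}, \eqref{eq:h2} and Young's inequality, $\Psi'+cR^2\le C_2S$. If $L\ge2\nu C_2$, the term $\|\Pi\|_4^4$ in $S$ is absorbed by \eqref{eq:e3} with $p=3$, whose right side is bounded in \eqref{eq:quartic}. We also showed in \eqref{eq:err} that $|\int Q\vt|\le\eta D+C_\eta Y^2$, and $Y^2\le C\tau^{-2}$. Taking $\eta$ small and then $L$ large, we conclude that
\begin{equation}\label{eq:Phi}
cZ\le\Phi\le CZ,\qquad \Phi'+cR^2\le C\tau Z^2\le C\tau Z\,\Phi.
\end{equation}
By \eqref{eq:Ydecay}, $\int_{t/2}^tZ\dd s\le C/(1+t)$, and so $\int_{t/2}^t(1+s)Z\dd s\le C$. Gronwall's inequality gives $\Phi(t)\le C\Phi(s)$ for $t/2\le s\le t$. Averaging in $s$ gives $\Phi(t)\le C/(t(1+t))$, which is the first bound in \eqref{eq:Ddecay}. Integrating \eqref{eq:Phi} over $[t_0,T]$ gives the third.
\end{proof}

\begin{lemma}\label{lem:grad}
Let $0<t_0<T\le T_1$. Then, for almost every $t\in[t_0,T]$,
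\[
\|\bar x^a\rho\|_{L^1\cap H^1\cap W^{1,q}}+\|\nabla^2u\|_2\le C_*,
\]
where $C_*$ depends only on the fixed parameters, the data, $t_0$, $T_1$ and the solution on $[0,t_0]$.
\end{lemma}

\begin{proof}
Put $\varrho=\bar x^a\rho$ and $b=\nabla\log\bar x^a$. Both $b$ and $\nabla b$ are bounded, and $\bar x^a|\nabla\rho|\le C_*(|\nabla\varrho|+\varrho)$. By Lemma~\ref{lem:sol}, \eqref{eq:uinf} and \eqref{eq:Ddecay}, $|u|\le C_*$ on $[0,T]$. Hence $|X(y,t)-y|\le C_*$. Conservation of mass along the flow and \eqref{eq:rho} then give $\|\varrho\|_1+\|\varrho\|_\infty\le C_*$.

Let $n=e+\|\nabla\varrho\|_2+\|\nabla\varrho\|_q$ and $\beta=e+R$. Differentiating $\dot\varrho=(b\cdot u-\Div u)\varrho$ in space gives
\begin{equation}\label{eq:n}
n'\le C_*(1+\|\nabla u\|_\infty)\,n+C_*(\|\nabla^2u\|_2+\|\nabla^2u\|_q).
\end{equation}
Let $t\ge t_0$ and $p\in\{2,q\}$. Since $\av{\dot u}=0$, \eqref{eq:cz} and \eqref{eq:poin} give $\|\nabla G\|_p\le C_*\|\nabla\dot u\|_2$. By Sobolev's inequality, \eqref{eq:Ddecay} and $\|\nabla^2\theta\|_2\le CR$,
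\[
\|\nabla G\|_p+\|G\|_\infty+\|\nabla\theta\|_p+\|\theta\|_\infty\le C_*\beta.
\]
So \eqref{eq:cz} gives $\|\nabla^2u\|_p\le C_*\beta n$, and \eqref{eq:bkm} gives $\|\nabla u\|_\infty\le C_*\beta\log(\beta n)$. Now \eqref{eq:n} becomes $n'\le C_*\beta^2n\log n$. Since $\int_{t_0}^T\beta^2\dd t\le C_*$, we obtain $n\le C_*$.

Finally, let $r=\min\{q,6\}$ and $s=2r/(r-2)\ge3$. By \eqref{eq:poin} and \eqref{eq:Ddecay},
\[
\|\theta\nabla\rho\|_2\le\|(1+|x|)^{-3/s}\theta\|_s\,\|(1+|x|)\nabla\rho\|_r\le C_*.
\]
Therefore $\|\nabla^2u\|_2\le C(D^{1/2}+\|\theta\nabla\rho\|_2)\le C_*$ by \eqref{eq:cz}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:decay}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eps=\eps_0$ from Proposition~\ref{prop:boot}, and note that $E_*\le E_0\le\eps_0$. Work in the frame \eqref{eq:frame}. By Lemma~\ref{lem:local} and Proposition~\ref{prop:unique}, there is a maximal $T^*\in(0,\infty]$ and a unique solution that is strong on $[0,T]$ for each $T<T^*$. The functions $\|\rho\|_\infty$ and $\tau Y$ are continuous, and initially they are at most $\bar\rho$ and $K$. Proposition~\ref{prop:boot} and continuity give $\rho\le\frac32\bar\rho$ and $\tau Y\le2K$ on $[0,T^*)$.

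Assume that $T^*$ is finite. For almost every $s\in(T^*/2,T^*)$, the triple $(\rho,u,\theta)(s)$ is admissible with $g=-\sqrt\rho\dot u(s)$. By \eqref{eq:cons} and Lemmas~\ref{lem:energy}, \ref{lem:second} and~\ref{lem:grad}, $\|g\|_2$ and the norms in \eqref{eq:data} are bounded independently of $s$. By \eqref{eq:spread}, one fixed ball contains half of the mass for all these $s$. Lemma~\ref{lem:local} therefore gives a strong solution on $[s,s+T_0]$ with $T_0$ independent of $s$. Choose $s>T^*-T_0$. The two solutions agree on $[s,T^*)$ by uniqueness, so together they form a strong solution on $[0,s+T_0]$. This contradicts maximality.

Hence $T^*=\infty$. Undoing \eqref{eq:frame} gives the unique global strong solution, and Lemma~\ref{lem:sol} gives \eqref{eq:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
For $t\ge1$, Lemmas~\ref{lem:energy} and~\ref{lem:second} give $Y\le C/t$ and $D\le C/t^2$. The five estimates follow, in order, from \eqref{eq:basic}, \eqref{eq:cubic}, the definition of $D$, \eqref{eq:mean} and \eqref{eq:vtp}. They extend from almost every $t$ to every $t$, because for $t>0$ the functions $\nabla u$, $P$, $\nabla\theta$ are continuous in $L^2$ and the two weighted norms are continuous. The two limits follow from the last two estimates.
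\end{proof}

\appendix
\section{Uniqueness of strong solutions}

We compare solutions in Lagrangian variables, as Danchin and Mucha \cite{DM} do for incompressible flows with vacuum.

\begin{proposition}\label{prop:unique}
Two strong solutions on $[0,T]$ with the same admissible data coincide.
\end{proposition}

\begin{proof}
Constants here may depend on both solutions. For each solution put $U=u\circ X$, $\Theta=\theta\circ X$ and $\Lambda=\nabla X$. The matrices $\Lambda$ and $\Lambda^{-1}$ are bounded, $(\rho\circ X)\det\Lambda=\rho_0$, and
\[
\Lambda_t=\nabla U,\qquad \rho_0U_t=\Div\Sigma,\qquad c_v\rho_0\Theta_t=\kappa\Div(\mathcal A\nabla\Theta)+\Sigma:\nabla U,
\]
where $\Sigma=\mathbb S(\nabla U\Lambda^{-1})\cof\Lambda-\rho_0\Theta\Lambda^{-\mathsf T}$ and $\mathcal A=(\det\Lambda)\Lambda^{-1}\Lambda^{-\mathsf T}$. Write $\delta f=f_1-f_2$, and set
\[
m=\sum_{i=1,2}\bigl(\|\nabla u_i\|_\infty+\|\theta_i\|_\infty+\|\nabla\theta_i\|_\infty\bigr),\qquad
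z=\|\sqrt{\rho_0}\,\delta\Theta\|_2+m\|\delta\Lambda\|_2.
\]
By \eqref{eq:class} and Lemma~\ref{lem:sol}, $tm^2\in L^1(0,T)$. Also $\|\delta\Lambda\|_2^2\le t\int_0^t\|\nabla\delta U\|_2^2\dd s$.

Up to an error of $L^2$ norm at most $Cz$, $\delta\Sigma$ equals $\mathbb S(\nabla\delta U\Lambda_1^{-1})\cof\Lambda_1$. This main term is coercive, by \eqref{eq:korn} and the change of variables $X_1$. Testing the difference of the momentum equations with $\delta U$ gives
\[
\ddt\|\sqrt{\rho_0}\,\delta U\|_2^2+c\|\nabla\delta U\|_2^2\le Cz^2.
\]
Next, $\delta(\Sigma:\nabla U)=\delta\Sigma:\nabla U_1+\Sigma_2:\nabla\delta U$. Transporting \eqref{eq:qual} by $X_1$ and by $X_2$ gives
\[
\|\delta\Theta\,\nabla U_1\|_2+\|\delta\Theta\,\Sigma_2\|_2\le C(z+\|\nabla\delta\Theta\|_2).
\]
We also have $\|\delta\mathcal A\,\nabla\Theta_2\|_2\le Cz$. Testing the difference of the temperature equations with $\delta\Theta$ therefore gives
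\[
\ddt\|\sqrt{\rho_0}\,\delta\Theta\|_2^2+c\|\nabla\delta\Theta\|_2^2\le C\|\nabla\delta U\|_2^2+Cz^2.
\]
For small $\eta>0$ it follows that
\[
W=\|\sqrt{\rho_0}\,\delta U\|_2^2+\eta\|\sqrt{\rho_0}\,\delta\Theta\|_2^2+\eta^2\int_0^t\bigl(\|\nabla\delta U\|_2^2+\|\nabla\delta\Theta\|_2^2\bigr)\dd s
\]
satisfies $W'\le Cz^2\le C(1+tm^2)W$. Since $W(0)=0$, we get $W=0$. So $\delta U$ and $\delta\Theta$ are constant in space and vanish where $\rho_0>0$. They are therefore zero. Then $X_1=X_2$, and the solutions coincide.
\end{proof}

\end{document}
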